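\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb R}
\newcommand{\comp}{\mathbb C}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\di}{\,\mathrm d}
\newcommand{\Ft}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\wt}{\widetilde}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\cs}{\mathsf c}
\newcommand{\sn}{\mathsf s}
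\newcommand{\bli}{\begin{enumerate}[{\upshape\bfseries (i)}]}
\newcommand{\eli}{\end{enumerate}}

\begin{document}

\title{Gaussian kernels have optimal nuclear\\ representations by Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the nuclear norm of every integral operator with a complex Gaussian kernel from $L_p(\rn)$ into $L_q(\real^m)$, $1<q\le p<\infty$. The infimum over all nuclear representations is attained by a superposition of time-frequency shifts of a single pair of Gaussians. This is a nuclear counterpart of Lieb's theorem on Gaussian maximisers, and it fails for every pair $p<q$. For the Fourier transform between spaces with Gaussian weights we obtain a closed formula whenever $q\le2$ or $p\ge2$. The Babenko--Beckner inequality is a limiting case.
\end{abstract}

\section{Introduction}\label{S1}

The Fourier transform
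\begin{equation}\label{1.1}
(\Ft f)(\xi)=(2\pi)^{-n/2}\int_{\rn}e^{-ix\xi}f(x)\di x,\qquad \xi\in\rn,
\end{equation}
acts continuously from $L_q(\rn)$ into $L_{q'}(\rn)$ if $1<q\le2$ and $\frac1q+\frac1{q'}=1$. Babenko \cite{Bab61}, for even $q'$, and Beckner \cite{Bec75} found its norm,
\begin{equation}\label{1.2}
\|\Ft: L_q(\rn)\hra L_{q'}(\rn)\|=\Big((2\pi)^{1-2/q}\,q^{1/q}\,{q'}^{-1/q'}\Big)^{n/2}.
\end{equation}
Lieb \cite{Lie90} traced this back to a general principle: for a wide range of exponents, operators with Gaussian kernels attain their norms at Gaussians.

A second line of research, begun by Triebel \cite{T22}, asks how compact $\Ft$ becomes when one gives up smoothness or decay. Haroske, Skrzypczak and Triebel \cite{HST22} proved for spaces of Besov and Triebel--Lizorkin type with $1<p,q_1,q_2<\infty$ that
\begin{equation}\label{1.3}
\Ft:\quad A^{s_1}_{p,q_1}(\rn)\hra A^{s_2}_{p,q_2}(\rn)
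\end{equation}
is nuclear precisely when
\begin{equation}\label{1.4}
s_1>\min\Big(n,\frac{2n}p\Big)\qquad\text{and}\qquad s_2<-\min\Big(n,\frac{2n}{p'}\Big).
\end{equation}
Entropy and approximation numbers of \eqref{1.3} are studied in \cite{HST23}, and conditions for the nuclearity of Fourier integral operators in \cite{CDR24}. The nuclear norm of $T:X\hra Y$ is
\begin{equation}\label{1.5}
\|T\,|\Nc(X,Y)\|=\inf\Big\{\sum_k\|f_k\,|Y\|\,\|g_k\,|X'\|:\ Th=\sum_k\langle h,g_k\rangle f_k\Big\}.
\end{equation}
Criteria such as \eqref{1.4} decide whether this number is finite. They say neither what it is nor which representations are best. Outside Hilbert spaces and the endpoint spaces $L_1$, $L_\infty$, exact values seem to be known only for very special operators, such as diagonal ones \cite{Ton69} or those with a large group of symmetries.

We answer both questions for all Gaussian kernels
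\begin{equation}\label{1.6}
G(x,y)=\exp\big(-Q(x,y)\big),\qquad x\in\real^m,\quad y\in\rn,
\end{equation}
acting from $L_p$ into $L_q$, $1<q\le p<\infty$. Here $Q$ is a complex quadratic polynomial whose quadratic part has a positive definite real part. This class contains the Fourier transform and the Schr\"odinger and heat evolutions between spaces with Gaussian weights, and the Hermite semigroup in complex time. Our main result, Theorem~\ref{T3.3}, states that $G$ has an optimal representation consisting of Gaussians. The problem \eqref{1.5} then reduces to minimising an explicit function of two matrices. The condition $q\le p$ cannot be relaxed, by Proposition~\ref{P3.6}. A typical consequence is
\begin{equation}\label{1.7}
\begin{aligned}
&\big\|e^{-\ve|\xi|^2/2}\,\Ft\,e^{-\ve|x|^2/2}\,\big|\,\Nc\big(L_p(\rn),L_p(\rn)\big)\big\|\\
&\qquad=\big(p^{1/p}\,{p'}^{1/p'}\ve\big)^{-n/2}\Big(\frac{1+\sqrt{1+\ve^2}}{\ve}\Big)^{n/\max(p,p')},\qquad\ve>0.
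\end{aligned}
\end{equation}
Both the exponents in \eqref{1.4} and the constant in \eqref{1.2} can be read off from formulas of this type.

The rotation of two copies of the kernel is taken from Lieb \cite{Lie90} and Carlen \cite{Car91}, and the use of Minkowski's inequality from Beckner \cite{Bec75}. Selecting an extremal one among all optimisers is an idea of Geng and Nair \cite{GN14}. In our situation the unknown is a measure on pairs of complex functions, and the optimal dual operator is not known in advance. We use this operator to contract one of the two copies, which turns an optimal representation into another one. The same operator supplies the regularity needed to control the phases of the functions.

Section~\ref{S2} provides notation and two facts about Gaussians. Section~\ref{S3} contains the main theorem and shows that its range is sharp. In Section~\ref{S4} we apply it to the Fourier transform in weighted spaces.

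\section{Definitions and ingredients}\label{S2}
\subsection{Definitions and some basic properties}\label{S2.1}

All functions are complex-valued, and $\|f\|_r$ abbreviates $\|f\,|L_r(\real^d)\|$. The pairings $\langle f,g\rangle=\int fg$ and $zw=\sum_jz_jw_j$, $z,w\in\comp^d$, are bilinear. We write $(f\otimes g)(x,y)=f(x)g(y)$. A \emph{shift} is a mapping
\[
f(z)\mapsto e^{i\omega z}f(z-t),\qquad t,\omega\in\real^d .
\]
It is an isometry in every $L_r(\real^d)$.

\begin{definition}\label{D2.1}
Let $\Hh_d$ be the set of complex symmetric $d\times d$ matrices with positive definite real part. For $A\in\Hh_d$ put $\gamma_A(z)=\exp(-\frac12z\,Az)$. A Gaussian with matrix $A$ is a function $c\,\gamma_A(z)e^{\ell z}$ with $c\ne0$, $\ell\in\comp^d$. Those with supremum norm $1$ form the set $\Gc_A$.
\end{definition}

The elements of $\Gc_A$ are the unimodular multiples of the shifts of $\gamma_A$. Hence
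\begin{equation}\label{2.1}
\|g\|_r=\|\gamma_A\|_r=\det\Big(\frac r{2\pi}\Rea A\Big)^{-\frac1{2r}},\qquad g\in\Gc_A .
\end{equation}
Moreover $\Gc_{A_1\oplus A_2}=\{f\otimes g: f\in\Gc_{A_1},\ g\in\Gc_{A_2}\}$.

Let $1<r<\infty$ and let $\Sp_r$ be the unit sphere of $L_r(\real^d)$. For $f\in L_r(\real^d)$ put
\[
f^*=\bar f\,|f|^{r-2}\qquad\text{and}\qquad\wt f=f\,|f|^{r/2-1}.
\]
If $f\in\Sp_r$, then $f^*$ is the only element of the unit ball of $L_{r'}$ with $\langle f,f^*\rangle=1$. The Mazur map $f\mapsto\wt f$ is a homeomorphism of $\Sp_r$ onto $\Sp_2$. It commutes with shifts, orthogonal substitutions, tensor products and the freezing of variables. Furthermore, $\wt f$ is a Gaussian with matrix $A$ if, and only if, $f$ is a Gaussian with matrix $\frac2r\Rea A+i\Ima A$.

We need the following stability of H\"older's inequality, cf.\ \cite{Ald08}:
\begin{equation}\label{2.2}
1-\Rea\langle f_1,f^*\rangle\ge c_r\,\|\wt f_1-\wt f\,\|_2^2,\qquad f,f_1\in\Sp_r .
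\end{equation}
It follows by integrating
\[
\tfrac1r|u|^r+\tfrac1{r'}|v|^r-\Rea(u\bar v)|v|^{r-2}\ge c_r\big|u|u|^{r/2-1}-v|v|^{r/2-1}\big|^2,\qquad u,v\in\comp .
\]
Both sides of this inequality are continuous and homogeneous of degree $r$, and the left-hand side is positive for $u\ne v$. Near a point $u=v\neq0$ both are equivalent to $|u-v|^2$. So a constant $c_r>0$ exists by compactness.

\subsection{Expansions by Gaussians}\label{S2.2}

Let $M,A\in\Hh_d$ and
\begin{equation}\label{2.3}
N=(\Rea A)^{-1/2}(M-i\Ima A)(\Rea A)^{-1/2},\qquad Z=(I-N)(I+N)^{-1}.
\end{equation}
Since $N\in\Hh_d$, one has $|(I-N)w|<|(I+N)w|$ for $w\ne0$. Thus the singular values $\varrho_1,\dots,\varrho_d$ of $Z$ are smaller than $1$. We define
\begin{equation}\label{2.4}
\Lambda(M,A)=\Big|\det\frac{I+N}2\Big|^{-1/2}\prod_{j=1}^d(1-\varrho_j)^{-1/2}.
\end{equation}
The expansion constructed next is familiar in quantum optics \cite{JV90}. We also need that it is minimal.

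\begin{proposition}\label{P2.2}
If $\mu$ is a finite positive Borel measure on $\Gc_A$ with
\begin{equation}\label{2.5}
\gamma_M=\int_{\Gc_A}g\di\mu(g),
\end{equation}
then $\mu(\Gc_A)\ge\Lambda(M,A)$. There is such a measure with $\mu(\Gc_A)=\Lambda(M,A)$, under which the shift parameters $(t,\omega)$ have a Gaussian distribution.
\end{proposition}

\begin{proof}
Multiply by $\exp(\frac i2z\,(\Ima A)z)$ and substitute $(\Rea A)^{-1/2}z$ for $z$. This maps $\Gc_A$ onto $\Gc_I$ and $\gamma_M$ to $\gamma_N$. Next apply the Bargmann transform
\[
(\mathcal Bu)(w)=\pi^{-d/2}\int_{\real^d}u(z)\exp\big(-\tfrac12zz+\sqrt2\,zw-\tfrac12ww\big)\di z,\qquad w\in\comp^d .
\]
It is a multiple of a unitary map of $L_2(\real^d)$ onto the Fock space, in which the monomials $w^\alpha/\sqrt{\alpha!}$ form an orthonormal basis \cite[Section 1.6]{Fol89}. Evaluating Gaussian integrals, one finds that $\mathcal B\Gc_I$ consists of the unimodular multiples of
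\[
e_\zeta(w)=\exp\big(\zeta w-\tfrac12|\zeta|^2\big),\qquad\zeta\in\comp^d,
\]
and that $\mathcal B\gamma_N=\det(\frac{I+N}2)^{-1/2}\exp(\frac12w\,Zw)$.

By Takagi's factorisation, $Z=U^T\operatorname{diag}(\varrho_j)U$ with a unitary matrix $U$. Unitary substitutions are isometric in the Fock space and permute the $e_\zeta$. So it remains to expand $\Phi(w)=\exp(\frac12\sum_j\varrho_jw_j^2)$.

Let $\zeta_j$ be independent real centred normal variables with variances $\varrho_j$. Then
\[
\Phi=\mathbb E\,\big(e^{|\zeta|^2/2}e_\zeta\big)\qquad\text{and}\qquad\mathbb E\,e^{|\zeta|^2/2}=\prod_j(1-\varrho_j)^{-1/2}.
\]
This gives the asserted measure. For the lower bound take scalar products with $\exp(\frac\sigma2ww)$, $0<\sigma<1$. For $e_\zeta$ the result is $\exp(\frac\sigma2\zeta\zeta-\frac12|\zeta|^2)$, which has modulus at most $1$. For $\Phi$ it is $\prod_j(1-\sigma\varrho_j)^{-1/2}$. Now let $\sigma\to1$.
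\end{proof}

\subsection{Rotations}\label{S2.3}

For $h\in\Sp_2$ we define the \emph{spread}
\[
V(h)=\frac12\iint|z-z'|^2\Big(|h(z)|^2|h(z')|^2+|\Ft h(z)|^2|\Ft h(z')|^2\Big)\di z\di z' .
\]
By Fatou's lemma it is lower semicontinuous on $\Sp_2$. It is finite exactly when $|z|h$ and $\nabla h$ belong to $L_2$. In that case put
\[
j_h(z)=\big(z|h(z)|^2,\ \Ima(\overline{h(z)}\,\nabla h(z))\big)\in\real^{2d},
\]
and call $\int j_h$ the \emph{centre} of $h$. Then
\begin{equation}\label{2.6}
V(h)=\int\big(|z|^2|h|^2+|\nabla h|^2\big)\di z-\Big|\int j_h\di z\Big|^2 .
\end{equation}
A shift preserves the spread and adds $(t,\omega)$ to the centre.

With $\cs=\cos\theta$ and $\sn=\sin\theta$ let
\[
(R_\theta H)(z_1,z_2)=H(\cs z_1-\sn z_2,\ \sn z_1+\cs z_2),\qquad z_1,z_2\in\real^d .
\]

\begin{proposition}\label{P2.3}
Let $h_1,h_2\in\Sp_2$ have finite spread. Put $H=R_\theta(h_1\otimes h_2)$, $\kappa(z)=\|H(\cdot,z)\|_2^2$, and $H_z=\kappa(z)^{-1/2}H(\cdot,z)$ where $\kappa(z)>0$.
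\bli
\item One has
\begin{equation}\label{2.7}
\int_{\real^d}V(H_z)\,\kappa(z)\di z\le\cs^2V(h_1)+\sn^2V(h_2).
\end{equation}
Equality holds if, and only if, the centre of $H_z$ is constant $\kappa$-almost everywhere.
\item If equality holds for all $\theta=1/k$, $k\in\mathbb N$, then $h_2$ is a Gaussian whose matrix is determined by $h_1$.
\eli
\end{proposition}

\begin{proof}
{\em Step 1.} Shifting $h_1$ and $h_2$ results in a shift of $H$. Hence we may assume that both centres are $0$. The mixed terms then vanish in
\[
\iint\big(|z_1|^2|H|^2+|\nabla_{z_1}H|^2\big)\di z_1\di z_2=\cs^2V(h_1)+\sn^2V(h_2).
\]
By \eqref{2.6} the left-hand side is the $\kappa$-mean of $V(H_z)$ plus the $\kappa$-mean of the squared length of the centre of $H_z$. The centres themselves have $\kappa$-mean $0$. This proves (i).

{\em Step 2.} With $u=\cs z_1-\sn z_2$ and $v=\sn z_1+\cs z_2$, equality in \eqref{2.7} means that
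\[
\int\Big(\cs\,j_{h_1}(u)|h_2(v)|^2+\sn\,|h_1(u)|^2j_{h_2}(v)\Big)\di z_1=0\qquad\text{for almost all }z_2 .
\]
Let $\varphi_l(\tau)=\int e^{i\tau z}|h_l|^2\di z$ and $\psi_l(\tau)=\int e^{i\tau z}j_{h_l}\di z$, $l=1,2$. We multiply by $e^{i\tau z_2}$, where $z_2=-\sn u+\cs v$, and integrate. This gives
\[
\cs\,\psi_1(-\sn\tau)\,\varphi_2(\cs\tau)+\sn\,\varphi_1(-\sn\tau)\,\psi_2(\cs\tau)=0 .
\]
The function $\psi_1$ is continuously differentiable, since $|z|j_{h_1}\in L_1$, and $\psi_1(0)=0$. Dividing by $\sn$ and letting $\theta\to0$ we obtain
\begin{equation}\label{2.8}
\psi_2(\tau)=i\,(S\tau,\,C\tau)\,\varphi_2(\tau).
\end{equation}
Here $S=\int zz^T|h_1|^2\di z$ is positive definite and $C=\int\Ima(\bar h_1\nabla h_1)z^T\di z$ is real.

The first $d$ components of \eqref{2.8} read $\nabla\varphi_2=-S\tau\,\varphi_2$. So $|h_2|^2$ is the centred normal density with covariance $S$. Comparing the two halves of \eqref{2.8} yields
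\[
\Ima(\bar h_2\nabla h_2)=Lz\,|h_2|^2,\qquad L=CS^{-1}.
\]
Thus the unimodular function $\chi=h_2/|h_2|$, which belongs to $W^1_{2,\mathrm{loc}}$, satisfies $\nabla\chi=iLz\,\chi$. It follows that $\chi$ is smooth. Its mixed derivatives commute, so $L$ is symmetric and $\chi$ is a multiple of $\exp(\frac i2z\,Lz)$. Hence $h_2$ is a Gaussian with matrix $\frac12S^{-1}-iL$.
\end{proof}

\begin{remark}
The assertion about $|h_2|$ is a characterisation of the normal law by constant regression, in the spirit of \cite{KLR73}. The frequency part of the spread is included in order to determine the phase as well.
\end{remark}

\section{Nuclear mappings}\label{S3}
\subsection{Preliminaries}\label{S3.1}

Let $1<p,q<\infty$. We identify a kernel $K(x,y)$ with the operator
\[
(T_Kh)(x)=\int_{\rn}K(x,y)h(y)\di y,\qquad x\in\real^m .
\]
We use the following standard facts, see \cite{DF93,Pie78}. Since $L_q$ has the approximation property, $\Nc\big(L_p(\rn),L_q(\real^m)\big)$ is isometric to the projective tensor product
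\[
E=L_q(\real^m)\,\widehat\otimes_\pi\,L_{p'}(\rn).
\]
In particular, an element of $E$ is determined by its kernel. We denote the norm of $E$ by $\|\cdot\|_\pi$. The dual of $E$ consists of the bilinear forms
\begin{equation}\label{3.1}
\beta(f,g)=\langle Bf,g\rangle,\qquad B: L_q(\real^m)\hra L_p(\rn)\ \text{bounded},
\end{equation}
with $\|\beta\|=\|B\|$. The Schwartz space $\Sc(\real^{m+n})$ embeds continuously into $E$, as one sees from Hermite expansions.

We admit representations by Bochner integrals,
\begin{equation}\label{3.2}
K=\int f_\omega\otimes g_\omega\di\mu(\omega),\qquad\text{with \emph{cost}}\quad\int\|f_\omega\|_q\|g_\omega\|_{p'}\di\mu(\omega).
\end{equation}
The cost is at least $\|K\|_\pi$, so the infimum in \eqref{1.5} does not change. For $\|K\|_\pi=1$ let $\Pc(K)$ be the set of Borel probability measures $\mu$ on $\Sp=\Sp_q\times\Sp_{p'}$ with $K=\int f\otimes g\di\mu(f,g)$. These are the optimal representations. In the notation $f^*,\wt f$ and $g^*,\wt g$ we use the exponent $q$ for first factors and $p'$ for second factors.

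\begin{proposition}\label{P3.1}
Let $1<p,q<\infty$ and $K\in\Sc(\real^{m+n})$ with $\|K\|_\pi=1$.
\bli
\item The set $\Pc(K)$ is not empty, and the functional
\[
\mathcal V(\mu)=\int V(\wt g\,)\di\mu(f,g)
\]
attains its minimum on it.
\item Every $\mu\in\Pc(K)$ satisfies $\int\big(V(\wt f\,)+V(\wt g\,)\big)\di\mu<\infty$.
\eli
\end{proposition}

\begin{proof}
{\em Step 1.} Let $\mathbb B$ be the product of the closed unit balls of $L_q$ and $L_{p'}$ with their weak topologies. It is compact and metrisable. By separability its Borel sets are those of the norm topology. Let $\mathcal Q$ be the set of probability measures on $\mathbb B$ with
\[
\int\langle f,u\rangle\langle g,v\rangle\di\mu=\langle K,u\otimes v\rangle\qquad\text{for all }u\in L_{q'},\ v\in L_p .
\]
The integrands are continuous on $\mathbb B$, so $\mathcal Q$ is weakly compact. For $0<\delta<1$ the kernel $(1-\delta)K$ is represented by a discrete probability measure on $\mathbb B$. Any limit point of these measures as $\delta\to0$ belongs to $\mathcal Q$.

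If $\mu\in\mathcal Q$, then $K=\int f\otimes g\di\mu$ in $E$. Hence $1\le\int\|f\|_q\|g\|_{p'}\di\mu$, and $\mu$ is concentrated on $\Sp$. Thus $\Pc(K)=\mathcal Q\ne\emptyset$.

On $\Sp$ the weak and the norm topology coincide, by uniform convexity. The open set form of the portmanteau theorem shows that weak convergence in $\mathcal Q$ is also weak convergence of measures on $\Sp$. Since $V(\wt g\,)$ is non-negative and lower semicontinuous on $\Sp$, the functional $\mathcal V$ is lower semicontinuous on $\Pc(K)$. This proves (i).

{\em Step 2.} Choose $\beta$ as in \eqref{3.1} with $\|\beta\|=1=\beta(K)$, and let $\mu\in\Pc(K)$. Then $\beta(f,g)=1$ for $\mu$-almost all $(f,g)$. Consequently
\[
B'g=f^*\qquad\text{and}\qquad Bf=g^*\qquad\mu\text{-almost everywhere}.
\]
Let $W_t$, $t\in\real$, be the group of translations, or of modulations, in one coordinate of $\real^m$. The function $\phi(t)=\Rea\beta\big((W_t\otimes\mathrm{id})K\big)$ is smooth, since $K\in\Sc(\real^{m+n})$. It has the maximum $1$ at $t=0$. By \eqref{2.2} we get for small $t$
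\[
c_q\int\|W_t\wt f-\wt f\,\|_2^2\di\mu\le\int\big(1-\Rea\langle W_tf,f^*\rangle\big)\di\mu=1-\phi(t)\le c\,t^2 .
\]
Divide by $t^2$ and apply Fatou's lemma. It follows that $\|x_j\wt f\,\|_2^2$ and $\|\xi_j\Ft\wt f\,\|_2^2$ are $\mu$-integrable for $j=1,\dots,m$. The argument for $g$ is the same.
\end{proof}

\begin{remark}
Every $K\in E$ has a finite mixed norm $L_q(L_{p'})$. So the exponential of a quadratic polynomial can define a nuclear operator only if it is a Gaussian in the sense of Definition~\ref{D2.1}. Nothing is lost by restricting to such kernels.
\end{remark}

\subsection{Main assertion}\label{S3.2}

\begin{theorem}\label{T3.3}
Let $1<q\le p<\infty$, $M\in\Hh_{m+n}$ and $G\in\Gc_M$.
\bli
\item With $\Lambda$ as in \eqref{2.4},
\begin{equation}\label{3.3}
\big\|T_G\,\big|\Nc\big(L_p(\rn),L_q(\real^m)\big)\big\|=\min_{A_1\in\Hh_m,\ A_2\in\Hh_n}\Lambda(M,A_1\oplus A_2)\,\|\gamma_{A_1}\|_q\,\|\gamma_{A_2}\|_{p'} .
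\end{equation}
The nuclear norm is the cost of a representation \eqref{3.2} in which $f_\omega$ and $g_\omega$ are multiples of shifts of $\gamma_{A_1}$ and $\gamma_{A_2}$, and the shift parameters have a Gaussian distribution.
\item There is a minimising pair $(A_1,A_2)$ that inherits the symmetries of $\gamma_M$ in the following sense. Let $O_1,O_2$ be orthogonal matrices. If $\gamma_M(O_1x,O_2y)=\gamma_M(x,y)$ for all $x,y$, then $O_l^TA_lO_l=A_l$ for $l=1,2$. If $\gamma_M(O_1x,O_2y)=\overline{\gamma_M(x,y)}$ for all $x,y$, then $O_l^TA_lO_l=\overline{A_l}$.
\eli
\end{theorem}

\begin{proof}
{\em Step 1.} A shift on $\real^{m+n}$ is a tensor product of shifts, hence an isometry of $E$. So we may assume $G=\gamma_M$. Proposition~\ref{P2.2} and \eqref{2.1} provide, for every pair $(A_1,A_2)$, a representation of the asserted type with the cost appearing in \eqref{3.3}. Thus
\begin{equation}\label{3.4}
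\|G\|_\pi\le\Lambda(M,A_1\oplus A_2)\,\|\gamma_{A_1}\|_q\,\|\gamma_{A_2}\|_{p'} .
\end{equation}
This holds for all $1<p,q<\infty$.

For the converse put $K=G/\|G\|_\pi$. Fix $\beta$ and $B$ as in \eqref{3.1} with $\|B\|=1=\beta(K)$. Let $\mu\in\Pc(K)$ be any minimiser of $\mathcal V$. We shall show that $\mu$ is concentrated on pairs of Gaussians with fixed matrices.

{\em Step 2.} We construct a contraction of two copies to one. Let $F\in L_q(\real^{2m})$ and $H\in L_{p'}(\real^{2n})$. Apply $B$ to the second variable of $F$,
\[
U(x,\cdot)=B\big(F(x,\cdot)\big),\qquad x\in\real^m .
\]
Since $q\le p$, Minkowski's inequality gives
\begin{equation}\label{3.5}
\Big(\int_{\rn}\|U(\cdot,z)\|_q^p\di z\Big)^{1/p}\le\Big(\int_{\real^m}\|U(x,\cdot)\|_p^q\di x\Big)^{1/q}\le\|F\|_q .
\end{equation}
This is the only place where $q\le p$ is used. By H\"older's inequality,
\[
\mathcal C(F,H)=\int_{\rn}U(\cdot,z)\otimes H(\cdot,z)\di z
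\]
converges in $E$, and
\begin{equation}\label{3.6}
\|\mathcal C(F,H)\|_\pi\le\int_{\rn}\|U(\cdot,z)\|_q\,\|H(\cdot,z)\|_{p'}\di z\le\|F\|_q\|H\|_{p'} .
\end{equation}
So $\mathcal C$ extends to a bounded linear map from $L_q(\real^{2m})\,\widehat\otimes_\pi\,L_{p'}(\real^{2n})$ into $E$. On products it acts by
\begin{equation}\label{3.7}
\mathcal C(f_1\otimes f_2,\,g_1\otimes g_2)=\beta(f_2,g_2)\,f_1\otimes g_1 .
\end{equation}
Integrating \eqref{3.7} against $\mu\times\mu$, we see that $\mathcal C$ maps $K(x_1,y_1)K(x_2,y_2)$ to $\beta(K)K=K$.

The kernel $K(x_1,y_1)K(x_2,y_2)$ is a centred Gaussian with matrix $M\oplus M$. It is therefore invariant when $R_\theta$ is applied simultaneously to $(x_1,x_2)$ and to $(y_1,y_2)$. From now on let
\[
F=R_\theta(f_1\otimes f_2)\qquad\text{and}\qquad H=R_\theta(g_1\otimes g_2).
\]
The invariance shows that $F\otimes H$ has the same $\mu\times\mu$-mean as $(f_1\otimes f_2)\otimes(g_1\otimes g_2)$. Hence, for every $\theta$,
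\begin{equation}\label{3.8}
K=\iint\mathcal C(F,H)\di\mu(f_1,g_1)\di\mu(f_2,g_2).
\end{equation}

{\em Step 3.} We prove that the second factors are Gaussians. Since $\|K\|_\pi=\|F\|_q=\|H\|_{p'}=1$, formula \eqref{3.8} forces equality in \eqref{3.6} for $\mu\times\mu$-almost all pairs. By \eqref{3.5} and the case of equality in H\"older's inequality,
\[
\|U(\cdot,z)\|_q^p=\|H(\cdot,z)\|_{p'}^{p'}=:\kappa(z)\qquad\text{for almost all }z .
\]
Let $\mu_\theta$ be the image of the probability measure $\kappa(z)\di z\di\mu\di\mu$ under the map
\[
\big(z,(f_1,g_1),(f_2,g_2)\big)\mapsto\big(\kappa(z)^{-1/p}\,U(\cdot,z),\ \kappa(z)^{-1/p'}H(\cdot,z)\big)\in\Sp .
\]
Then \eqref{3.8} says that $\mu_\theta\in\Pc(K)$.

We have $\wt H=R_\theta(\wt g_1\otimes\wt g_2)$ and $\|\wt H(\cdot,z)\|_2^2=\kappa(z)$. So the Mazur map takes $\kappa(z)^{-1/p'}H(\cdot,z)$ to the normalised slice of $\wt H$ considered in Proposition~\ref{P2.3}. All spreads involved are finite almost everywhere, and $\mathcal V(\mu)<\infty$, by Proposition~\ref{P3.1}(ii). Integration of \eqref{2.7} yields
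\[
\mathcal V(\mu_\theta)\le\cs^2\,\mathcal V(\mu)+\sn^2\,\mathcal V(\mu)=\mathcal V(\mu).
\]
As $\mu$ is a minimiser, equality holds in \eqref{2.7} for almost all pairs $(\wt g_1,\wt g_2)$, simultaneously for all $\theta=1/k$. By Fubini's theorem we can fix one $g_1$ for which this is true for almost all $g_2$. Proposition~\ref{P2.3}(ii) now provides a matrix $A_2\in\Hh_n$ such that $g$ is a Gaussian with matrix $A_2$ for $\mu$-almost all $(f,g)$.

{\em Step 4.} We turn to the first factors. By Step~3, $g_1\otimes g_2$ is almost surely a Gaussian with matrix $A_2\oplus A_2$. Then so is $H$, and therefore $H=g_3\otimes g_4$ with $g_3,g_4\in\Sp_{p'}$. Formula \eqref{3.7} and the density of sums of products in $L_q(\real^{2m})$ give
\[
\beta\big(\mathcal C(F,H)\big)=\langle F,\ B'g_3\otimes B'g_4\rangle .
\]
The left-hand side has modulus at most $1$, and by \eqref{3.8} its mean is $1$. So it equals $1$ almost surely. Since $\|B'g_3\otimes B'g_4\|_{q'}\le1$, we conclude that
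\[
F^*=B'g_3\otimes B'g_4 .
\]
Hence $F$, and with it $\wt F=R_\theta(\wt f_1\otimes\wt f_2)$, is a tensor product. The normalised slices of $\wt F$ then agree up to unimodular factors, so they have the same centre. Thus equality holds in \eqref{2.7} for almost all $(\wt f_1,\wt f_2)$ and all $\theta=1/k$. As in Step~3 we obtain $A_1\in\Hh_m$ such that $f$ is a Gaussian with matrix $A_1$ for $\mu$-almost all $(f,g)$.

{\em Step 5.} For $\mu$-almost all $(f,g)$ we now have
\[
\|\gamma_{A_1}\|_q\,\|\gamma_{A_2}\|_{p'}\ f\otimes g\in\Gc_{A_1\oplus A_2}.
\]
So $G=\|G\|_\pi\int f\otimes g\di\mu$ is an expansion \eqref{2.5} with total mass $\|G\|_\pi/(\|\gamma_{A_1}\|_q\|\gamma_{A_2}\|_{p'})$. By Proposition~\ref{P2.2} this mass is at least $\Lambda(M,A_1\oplus A_2)$. Together with \eqref{3.4} this proves (i).

The mean of two minimisers of $\mathcal V$ is again a minimiser, and Steps~3 and~4 apply to it. Hence all minimisers lead to the same pair $(A_1,A_2)$. A symmetry as in (ii) acts on $\Sp$ by $(f,g)\mapsto(f\circ O_1,g\circ O_2)$, followed in the second case by complex conjugation. This action preserves $\Pc(K)$ and $\mathcal V$. So it fixes $(A_1,A_2)$, which is (ii).
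\end{proof}

\begin{remark}
For real $M$, as in the case of the Hermite semigroup in real time, part (ii) allows us to take $A=A_1\oplus A_2$ real. Then \eqref{2.4} simplifies to
\[
\Lambda(M,A)=\prod_j\min(1,\lambda_j)^{-1/2},
\]
where the $\lambda_j$ are the eigenvalues of $A^{-1}M$.
\end{remark}

\begin{remark}
The proof shows that every optimal representation of least mean spread consists of Gaussians. We do not claim this for all optimal representations. In this respect the theorem is weaker than the uniqueness statements for maximisers in \cite{Lie90}. A related phenomenon in quantum information is that separable Gaussian states are mixtures of Gaussian product states \cite{WW01}.
\end{remark}

\subsection{Limiting cases}\label{S3.3}

For $q=1$ the space $E$ is the Bochner space $L_1(L_{p'})$, and the nuclear norm of $T_G$ is the Gaussian integral $\int\|G(x,\cdot)\|_{p'}\di x$. The other boundary of Theorem~\ref{T3.3} is the line $p=q$. Beyond it, Gaussians may miss the nuclear norm by an arbitrarily large factor, even if their matrices are allowed to vary.

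\begin{proposition}\label{P3.6}
Let $1<p<q<\infty$ and $\delta=\frac1p-\frac1q$. There are $c>0$ and Gaussian kernels $G_R$ on $\real^2\times\real^2$, $R\ge1$, such that every representation \eqref{3.2} of $G_R$ by Gaussians $f_\omega,g_\omega$ has cost at least $c\,R^\delta\,\|G_R\|_\pi$.
\end{proposition}

\begin{proof}
{\em Step 1.} Identify $\real^2$ with $\comp$ and let
\[
P(x,y)=\pi^{-1}\exp\big(x\bar y-\tfrac12|x|^2-\tfrac12|y|^2\big).
\]
This is the kernel of the orthogonal projection $P$ of $L_2(\comp)$ onto the functions $e^{-|x|^2/2}\Phi(x)$ with $\Phi$ entire. One has $|P(x,y)|=\pi^{-1}e^{-|x-y|^2/2}$, so $P$ is bounded in every $L_r$. Put
\[
G_R(x,y)=w(x)P(x,y)w(y),\qquad w(x)=e^{-|x|^2/R^2}.
\]
Let $\epsilon_j$, $j\in\mathbb Z^2$, be independent random signs. From $P^2=P$ we obtain
\[
G_R=\int_{[0,1)^2}\mathbb E\,\Big(w\sum_j\epsilon_jP(\cdot,\zeta+j)\Big)\otimes\Big(w\sum_j\epsilon_jP(\zeta+j,\cdot)\Big)\di\zeta .
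\]
Both factors are bounded in modulus by a fixed multiple of $w$. Hence
\begin{equation}\label{3.9}
\|G_R\|_\pi\le c_1\|w\|_q\|w\|_{p'}=c_2R^{2-2\delta}.
\end{equation}

{\em Step 2.} We test with the bounded form
\[
\beta(f,g)=\langle\overline{G_R},f\otimes g\rangle=\langle\Gamma,g\rangle,\qquad\Gamma=w\,P(wf).
\]
It satisfies $\beta(G_R)=\|G_R\|_2^2\ge c_3R^2$.

Let $f$ be a Gaussian. Then $P(wf)=\exp(-\frac12|y|^2+\Pi(y))$ with a holomorphic polynomial $\Pi$ of degree at most $2$. The constant Hessian of $-\log|P(wf)|$ has trace $2$, since $\Rea\Pi$ is harmonic. It is positive semidefinite, since $P(wf)$ is bounded. Consequently the Hessian $S$ of $-\log|\Gamma|$ has $\det S\ge2R^{-2}$. By \eqref{2.1},
\[
\|\Gamma\|_p=c_4(\det S)^{-\delta/2}\,\|\Gamma\|_q\le c_5R^\delta\,\|f\|_q .
\]
Thus $|\beta(f,g)|\le c_5R^\delta\|f\|_q\|g\|_{p'}$ for all Gaussians $f,g$. Every representation of $G_R$ by Gaussians therefore costs at least $c_6R^{2-\delta}$. It remains to compare with \eqref{3.9}.
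\end{proof}

\section{Weighted spaces}\label{S4}

For $\lambda\in\real$ let $L_p(\rn,v_\lambda)$ be normed by $\|v_\lambda f\|_p$, where $v_\lambda(x)=e^{\lambda|x|^2/2}$. For $\lambda,\sigma>0$ we consider
\begin{equation}\label{4.1}
\Ft:\quad L_p(\rn,v_\lambda)\hra L_q(\rn,v_{-\sigma}).
\end{equation}
Its nuclear norm is the norm in $E$ of the kernel
\[
(2\pi)^{-n/2}\exp\big(-\tfrac\sigma2|\xi|^2-ix\xi-\tfrac\lambda2|x|^2\big).
\]
For this kernel the minimum in \eqref{3.3} can be computed. The result even extends to part of the range $p<q$. We order the two variables by putting
\begin{equation}\label{4.2}
(a,\ve_1;\,b,\ve_2)=\begin{cases}(q,\sigma;\,p',\lambda)&\text{if }q\le p',\\ (p',\lambda;\,q,\sigma)&\text{if }q>p'.\end{cases}
\end{equation}

\begin{theorem}\label{T4.1}
Let $1<p,q<\infty$ with $q\le2$ or $p\ge2$, and let $\lambda,\sigma>0$. Let $t$ be the positive root of
\begin{equation}\label{4.3}
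b\,\ve_2\,t^2-(a'+b)\,t-a'\ve_1=0,
\end{equation}
and put $\alpha_1=\ve_1+t$ and $\alpha_2=\ve_2-1/t$. Then $\alpha_2>0$, and the nuclear norm of \eqref{4.1} equals
\begin{equation}\label{4.4}
\bigg(\frac{\alpha_1}{2\pi\ve_1}\Big(\frac{2\pi}{a\alpha_1}\Big)^{1/a}\Big(\frac{2\pi}{b\alpha_2}\Big)^{1/b}\bigg)^{n/2}.
\end{equation}
\end{theorem}

\begin{proof}
The assumptions mean that $a\le b$ and $a\le2$. We have to compute the norm in $L_a\widehat\otimes_\pi L_b$ of
\[
G(z_1,z_2)=\exp\big(-\tfrac{\ve_1}2|z_1|^2-iz_1z_2-\tfrac{\ve_2}2|z_2|^2\big)=\gamma_M(z_1,z_2).
\]

{\em Step 1.} Let $u,v>0$ and $A=\frac{\ve_1}uI\oplus\frac{\ve_2}vI$. Then $\Lambda(M,A)=\Lambda_1^n$, where $\Lambda_1$ is the value for $n=1$. For $n=1$ the matrix $N$ in \eqref{2.3} has the diagonal entries $u,v$ and the off-diagonal entries $iw$, where $w^2=uv/(\ve_1\ve_2)$. Put $\Delta=uv+w^2$ and $D_\pm=\det(I\pm N)=1+\Delta\pm(u+v)$. Then
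\[
D_+Z=\begin{pmatrix}1-\Delta+v-u&-2iw\\-2iw&1-\Delta+u-v\end{pmatrix}.
\]
We get $\varrho_1\varrho_2=|D_-|/D_+$. From $(\varrho_1+\varrho_2)^2=\operatorname{tr}Z^*Z+2|\det Z|$ we get
\[
D_+(\varrho_1+\varrho_2)=\begin{cases}2\sqrt{(1-\Delta)^2+4w^2}&\text{if }D_-\ge0,\\ 2|u-v|&\text{if }D_-\le0.\end{cases}
\]
Now $4\Lambda_1^{-2}=D_++|D_-|-D_+(\varrho_1+\varrho_2)$. If $D_-\le0$, this gives $\Lambda_1^{-2}=\min(u,v)$. If $D_-\ge0$, it gives $\Lambda_1^{-2}=r$, the smaller root of
\[
\chi(s)=s^2-(1+\Delta)s+uv .
\]
Note that $r$ depends only on $uv$ and that $r<\sqrt{uv}$. Since $\chi(u)=-uD_-$ and $\chi(v)=-vD_-$, the two cases combine to
\begin{equation}\label{4.5}
\Lambda_1^{-2}=\min(u,v,r).
\end{equation}

{\em Step 2.} Let $b\le a'$, which is the condition $q\le p$. The kernel $G$ is invariant under $(z_1,z_2)\mapsto(Oz_1,Oz_2)$ for every orthogonal $O$, and $G(z_1,-z_2)=\overline{G(z_1,z_2)}$. By Theorem~\ref{T3.3}(ii) it suffices to minimise over the matrices $A$ of Step~1. By \eqref{2.1} and \eqref{4.5} this means minimising
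\[
\frac{u^{1/a}v^{1/b}}{\min(u,v,r)}=(uv)^{1/b}\,\frac{u^{1/a-1/b}}{\min(u,v,r)} .
\]
Fix $uv$, and hence $r$. Since $0\le\frac1a-\frac1b<1$, the last fraction is at least $r^{1/a-1/b-1}$, with equality for $u=r$.

The condition $u=r$ means that $D_-=0$ and $u<v$. In terms of $\alpha_1=\ve_1/u$ and $\alpha_2=\ve_2/v$ it reads
\[
\alpha_1=\ve_1+t,\qquad\alpha_2=\ve_2-1/t\qquad\text{for some }t>1/\ve_2,
\]
and then $\Lambda_1^2=\alpha_1/\ve_1$. So the nuclear norm is the minimum of \eqref{4.4} over $t>1/\ve_2$. This function of $t$ tends to infinity at both ends of the interval. Its derivative vanishes exactly when
\begin{equation}\label{4.6}
b\,\alpha_2\,t^2=a'\alpha_1 ,
\end{equation}
which is \eqref{4.3}. The positive root exceeds $1/\ve_2$, because the left-hand side of \eqref{4.3} is negative at $1/\ve_2$.

{\em Step 3.} Let $b>a'$, and let $t,\alpha_1,\alpha_2$ be as in the theorem. By \eqref{3.4} and Step~1, the number \eqref{4.4} is still an upper bound. Put
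\[
\frac1s=\frac1{a'}-\frac1b,\qquad\alpha_0=\frac{b\alpha_2}{a'},\qquad\eta=\gamma_{(\alpha_0-\alpha_2)I}.
\]
The functions $\gamma_{\alpha_0I}^{\,a'}$, $\gamma_{\alpha_2I}^{\,b}$ and $\eta^s$ coincide. Hence $\|\gamma_{\alpha_0I}\|_{a'}=\|\gamma_{\alpha_2I}\|_b\,\|\eta\|_s$.

The kernel $G(z_1,z_2)\eta(z_2)$ is of the same type as $G$, with $\ve_2$ replaced by $\alpha_0+1/t$. The same $t$ solves \eqref{4.6} for this kernel and the exponents $(a,a')$. Since $a\le a'$, Step~2 applies. Together with H\"older's inequality it gives
\[
\Big(\frac{\alpha_1}{\ve_1}\Big)^{n/2}\|\gamma_{\alpha_1I}\|_a\,\|\gamma_{\alpha_2I}\|_b\,\|\eta\|_s=\|G\eta\,|L_a\widehat\otimes_\pi L_{a'}\|\le\|\eta\|_s\,\|G\,|L_a\widehat\otimes_\pi L_b\| .
\]
This is the matching lower bound.
\end{proof}

\begin{remark}
For $p=q$ one has $b=a'$. Then $\alpha_1/\alpha_2=t^2$ and $t=(1+\sqrt{1+\lambda\sigma})/\ve_2$, which gives \eqref{1.7}. For $1<p=q\le2$ the nuclear norm of \eqref{4.1} is
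\[
\big(p^{1/p}\,{p'}^{1/p'}\sigma\big)^{-n/2}\Big(\frac{1+\sqrt{1+\lambda\sigma}}{\lambda}\Big)^{n/p'}.
\]
With $\sigma=R_1^{-2}$ and $\lambda=R_2^{-2}$, $R_1,R_2\ge1$, this is equivalent to $R_1^{\,n}R_2^{\,2n/p'}$. The two weights localise the frequencies of $f$ at scale $R_1$ and those of $\Ft f$ at scale $R_2$. The exponents $n$ and $2n/p'$ are the thresholds in \eqref{1.4}. We have not determined the nuclear norm of \eqref{4.1} in the remaining range $p<2<q$.
\end{remark}

Finally we show that Theorem~\ref{T4.1} contains \eqref{1.2}. The link is an asymptotic law for general weights. Let $\mathsf B_q$ denote the left-hand side of \eqref{1.2}. We use only that it is finite.

\begin{proposition}\label{P4.3}
Let $1<q\le2$ and $u,v\in\Sc(\rn)$. Put $T_R=u(\cdot/R)\,\Ft\,v(\cdot/R)$. Then
\begin{equation}\label{4.7}
\lim_{R\to\infty}R^{-2n}\,\big\|T_R\,\big|\Nc\big(L_{q'}(\rn),L_q(\rn)\big)\big\|=\frac{\|u\|_1\,\|v\|_1}{(2\pi)^n\,\mathsf B_q}.
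\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1.} Let $\theta_1,\theta_2$ be measurable, compactly supported and bounded by $1$. The form $\langle\Ft^{-1}(\theta_1f),\theta_2g\rangle$ on $L_q\times L_q$ has norm at most $\mathsf B_q$. Its value at the kernel of $T_R$ is
\[
(2\pi)^{-n}\int\theta_1(\xi)\,u(\xi/R)\di\xi\int\theta_2(x)\,v(x/R)\di x .
\]
Taking the supremum over $\theta_1,\theta_2$ proves the inequality $\ge$ in \eqref{4.7}, even for each fixed $R$.

{\em Step 2.} Let $f,g\in\Sp_q$ be smooth and compactly supported, with $\tau=\langle\Ft^{-1}f,g\rangle\ne0$. A change of variables gives
\[
(2\pi)^{n/2}\,\tau\,e^{-ix\xi}=\iint e^{i\eta y}\,\big(f(\xi-\eta)e^{-i\xi y}\big)\big(g(x-y)e^{-i\eta x}\big)\di\eta\di y .
\]
Multiplying by $u(\xi/R)v(x/R)$ we obtain a representation \eqref{3.2} of the kernel of $T_R$. Its cost is
\[
\frac{R^{2n}}{(2\pi)^n|\tau|}\int\|u(\eta+\cdot/R)f\|_q\di\eta\int\|v(y+\cdot/R)g\|_q\di y .
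\]
By dominated convergence the two integrals tend to $\|u\|_1$ and $\|v\|_1$. Since $|\tau|$ can be taken arbitrarily close to $\mathsf B_q$, this proves \eqref{4.7}.
\end{proof}

\begin{corollary}[Babenko, Beckner]
Formula \eqref{1.2} holds for $1<q\le2$.
\end{corollary}

\begin{proof}
Take $u=v=\gamma_I$ in \eqref{4.7}, so that the limit is $1/\mathsf B_q$. Theorem~\ref{T4.1} applies with $a=b=q$ and $\ve_1=\ve_2=\ve=R^{-2}$. As $\ve\to0$, equation \eqref{4.3} gives $\ve t\to q'$. Hence $\ve\alpha_1\to q'$ and $\alpha_1\alpha_2\to q'/q$. Inserting this in \eqref{4.4} we obtain
\[
\frac1{\mathsf B_q}=\Big((2\pi)^{2/q-1}\,q^{-1/q}\,{q'}^{1/q'}\Big)^{n/2}.\qedhere
\]
\end{proof}

\end{document}
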